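\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist{nosep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title{A Geodesic Form of Hilton's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

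\begin{document}
\maketitle

\begin{abstract}
Hilton's conjecture, recently proved by two groups, says that a family containing more than half of the subsets of $[n]$ has a set and its complement in one component of its comparability graph. Neither paper bounds the length of a connecting path.

We prove that a convex family of size $2^{n-1}+m$ contains shortest hypercube paths between at least $m$ complementary pairs. Hence in any family of size greater than $2^{n-1}$ some complementary pair is at distance at most $n$. At density $1/2+\varepsilon$ we reduce the distance to $4+4\sqrt n/\varepsilon$, and the order $\sqrt n$ is best possible.

We give two applications. First, $t$ uncomplemented weakly incomparable families have total size at most $2^{n-1}(1+t^2/(n+1))$, where the relative error previously available was of order $t/\sqrt n$. The exact conjecture of Peng, Yan and Zhao on this problem remains open. Second, every simplicial complex on $d+4$ vertices with fewer than $2^{d+2}$ faces lies in the boundary of a simplicial $(d+1)$-polytope, and this threshold is sharp.
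\end{abstract}

\section{Introduction and Background}

Throughout, $n\ge1$ and $[n]=\{1,\dots,n\}$. We write $\ol X=[n]\setminus X$, $\ol\cF=\{\ol X:X\in\cF\}$ and $X+i=X\sd\{i\}$, and we put
\[
W_n=\binom n{\lfloor n/2\rfloor}\le \frac{2^n}{\sqrt n}.
\]
A family $\cF\subseteq2^{[n]}$ is \emph{uncomplemented} if $\cF\cap\ol\cF=\varnothing$. We call $\cA_1,\dots,\cA_t$ \emph{strongly incomparable} if no member of one family is contained in a member of another. They are \emph{weakly incomparable} if only proper containment is excluded.

Hilton \cite{Hilton} proved the following statement for two families in 1976 and conjectured the general case. Peng, Yan and Zhao settled it with a rank argument, and B\"ottcher, Noohi, Skokan and Talbot gave an inductive proof. Both papers describe the earlier partial results.

\begin{theorem}[\cite{PYZ,BNST}]\label{thm:hilton}
Uncomplemented, strongly incomparable families $\cA_1,\dots,\cA_t\subseteq2^{[n]}$ satisfy $\sum_i|\cA_i|\le2^{n-1}$.
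\end{theorem}

This is a statement about connectivity. The \emph{comparability graph} of a family $\cG$ joins two members when one contains the other, and we write $\dist_\cG$ for distance in this graph. Theorem~\ref{thm:hilton} says that $|\cG|>2^{n-1}$ forces $\dist_\cG(X,\ol X)<\infty$ for some $X\in\cG\cap\ol\cG$. The argument in \cite{BNST} gives at least $|\cG|-2^{n-1}$ such complementary pairs. Neither paper addresses the shape or the length of the connecting paths, and these are our subject.

A family $\cC$ is \emph{convex} if $A\subseteq X\subseteq B$ with $A,B\in\cC$ implies $X\in\cC$. A \emph{geodesic} from $X$ to $\ol X$ is a sequence $X=Z_0,Z_1,\dots,Z_n=\ol X$ in which consecutive sets differ in one element. Thus every element of $[n]$ is changed exactly once.

\begin{theorem}\label{thm:geodesic}
Let $\cC\subseteq2^{[n]}$ be convex. Then at least $|\cC|-2^{n-1}$ complementary pairs are joined by a geodesic contained in $\cC$.
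\end{theorem}

The count is sharp for every size: an up-set $\cC$ containing $\{X:1\in X\}$ has exactly $|\cC|-2^{n-1}$ complementary pairs. Convexity is needed, as is shown for $n\ge3$ by the sets of even size together with one set of odd size. For arbitrary families we obtain the following bound.

\begin{theorem}\label{thm:distance}
Let $\cG\subseteq2^{[n]}$ have size $2^{n-1}+m$, where $m\ge1$. Then some $X\in\cG\cap\ol\cG$ satisfies
\[
\dist_\cG(X,\ol X)\le\min\Bigl\{n,\ 4+\frac{4nW_n}{m}\Bigr\}.
\]
In particular, if $|\cG|\ge(\frac12+\varepsilon)2^n$ with $\varepsilon>0$, then this distance is at most $4+4\sqrt n/\varepsilon$.
\end{theorem}

So Hilton's bound holds exactly when we forbid only complementary pairs at distance at most $n$. It holds asymptotically when we forbid those at distance at most $L$, provided $L/\sqrt n\to\infty$. The scale $\sqrt n$ cannot be lowered.

\begin{construction}\label{con:band}
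For $c>0$ let $\cG=\{X:\bigl||X|-n/2\bigr|\le c\sqrt n\}$. By Chebyshev's inequality, $\cG$ has density at least $1-1/(4c^2)$. Comparable members differ in at most $2c\sqrt n$ elements, so every complementary pair is at distance at least $\sqrt n/(2c)$.
\end{construction}

Our method is to grow paths from the middle, starting at all members of a convex family at once. At each step every path tries to use one new coordinate at one of its two ends. The paths that get stuck are charged to parallel boundary edges of an up-set or a down-set, and these charges telescope. The telescoping identity is the usual one-coordinate step behind the Harris--Kleitman inequality. Related steps occur in Gladkov's inequality for incomparable events \cite{Gladkov} and, closest to ours, in the comparison of slices in \cite[Section~3]{BNST}. Leader and Long \cite{LL} also build geodesics by taking the directions in a fixed order. What our argument adds is an explicit system of paths whose corresponding ends never collide. This allows us to average over the order of the coordinates.

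Our first application is to weak incomparability. Let $f(n,t)$ be the largest total size of $t$ uncomplemented, weakly incomparable subfamilies of $2^{[n]}$. Peng, Yan and Zhao \cite{PYZ} disproved a formula for $f(n,t)$ proposed by Goldwasser, Hilton and Zheng. They conjectured a new one and verified it when $t\binom n{\lfloor n/2\rfloor+1}\ge2^n-2$. For smaller $t$, Theorem~\ref{thm:hilton} and Sperner's theorem give
\[
f(n,t)\le2^{n-1}+(t-1)W_n=2^{n-1}\bigl(1+O(t/\sqrt n)\bigr).
\]
We replace the relative error by its square.

\begin{theorem}\label{thm:weak}
For all $n,t\ge1$,
\[
f(n,t)\le2^{n-1}\Bigl(1+\frac{(t-\frac12)^2}{n+1}\Bigr).
\]
\end{theorem}

This falls short of the conjecture in \cite{PYZ}, which predicts an exponentially small relative error for fixed $t$. We have not been able to prove that conjecture.

The second application needs geodesics, and not merely paths. We count the empty set as a face of a simplicial complex. Frick, Hu, Scheel and Simon \cite{FHSS} proved that a complex on $d+3$ vertices embeds in the sphere $S^d$ exactly when its non-faces do not form an intersecting family. In particular, it embeds if it has fewer than $2^{d+2}$ faces. We show that one further vertex does not lower this threshold.

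\begin{theorem}\label{thm:polytope}
Let $d\ge2$. Every simplicial complex on at most $d+4$ vertices with fewer than $2^{d+2}$ faces is isomorphic to a subcomplex of the boundary of a simplicial $(d+1)$-polytope. The conclusion can fail for a complex on $d+4$ vertices with exactly $2^{d+2}$ faces.
\end{theorem}

Section~\ref{sec:geo} constructs the paths and proves Theorem~\ref{thm:geodesic}. Theorems~\ref{thm:distance}, \ref{thm:weak} and \ref{thm:polytope} are proved in Sections~\ref{sec:dist}, \ref{sec:weak} and \ref{sec:poly}. Section~\ref{sec:open} contains two questions.

\section{Proof of the Geodesic Theorem}\label{sec:geo}

Let $\pi$ be a permutation of $[n]$, and put $\pi[i]=\{\pi(1),\dots,\pi(i)\}$, with $\pi[0]=\varnothing$. A \emph{$\pi$-run of length $r$} in a family $\cC$ is a sequence of pairs $(X_i,Y_i)\in\cC\times\cC$, $0\le i\le r$, such that $X_0=Y_0$ and, for $1\le i\le r$,
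\[
(X_i,Y_i)=(X_{i-1},\,Y_{i-1}+\pi(i))\quad\text{or}\quad(X_i,Y_i)=(X_{i-1}+\pi(i),\,Y_{i-1}).
\]
Then $Y_i=X_i\sd\pi[i]$. If $r=n$, the sequence $X_n,\dots,X_0=Y_0,\dots,Y_n$ becomes a geodesic from $X_n$ to $\ol{X_n}$ when repetitions are deleted.

A collection of runs of the same length is \emph{separated} if, for each $i$, different runs have different sets $X_i$. They then also have different sets $Y_i$. A member of a family is \emph{isolated} if it is incomparable with all other members. For $\cT\subseteq2^{[n]}$ define
\[
e_\pi(\cT)=\sum_{r=1}^{n-1}\bigl|\{A\in\cT:A\sd\pi[r]\in\cT\}\bigr|.
\]
All our results come from the following statement.

\begin{theorem}\label{thm:runs}
Let $\cC$ be convex, let $\cT$ be a set of isolated members of $\cC$, and let $\pi$ be any permutation. Then $\cC$ contains a separated collection of at least
\[
2|\cC|-2^n+e_\pi(\cT)
\]
$\pi$-runs of length $n$.
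\end{theorem}

\subsection{Proof of Theorem~\ref{thm:runs}}

After relabelling we may assume that $\pi$ is the identity. For $\cF\subseteq2^{[n]}$ and $i\in[n]$, let $B_i(\cF)$ consist of the sets $X$ such that, with $Y=X\sd[i-1]$,
\[
X,Y\notin\cF\qquad\text{and}\qquad X+i,\ Y+i\in\cF.
\]

\begin{lemma}\label{lem:telescope}
If $\cF$ is an up-set or a down-set, then $\sum_{i=1}^n|B_i(\cF)|=|\cF\setminus\ol\cF|$.
\end{lemma}

\begin{proof}
Let $h$ be the indicator function of $\cF$, and put $s_i=\sum_Xh(X)h(X\sd[i])$. Grouping the terms of $X$ and $X+i$, and writing $Y=X\sd[i-1]$, we get
\[
s_{i-1}-s_i=\sum_{X\not\ni i}\bigl(h(X+i)-h(X)\bigr)\bigl(h(Y+i)-h(Y)\bigr).
\]
Neither $X$ nor $Y$ contains $i$, and $h$ is monotone. Hence a summand equals $1$ if both factors are non-zero, and equals $0$ otherwise. For an up-set the summands equal to $1$ are those with $X\in B_i(\cF)$. For a down-set they are those with $X+i\in B_i(\cF)$. So $s_{i-1}-s_i=|B_i(\cF)|$. Finally, $s_0=|\cF|$ and $s_n=|\cF\cap\ol\cF|$.
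\end{proof}

Define
\begin{align*}
\cU&=\{Z\notin\cC:Z\supseteq A\text{ for some }A\in\cC\},\\
\cD&=\{Z\notin\cC:Z\subseteq A\text{ for some }A\in\cC\}.
\end{align*}
By convexity, $\cU$ is an up-set, $\cD$ is a down-set, and they are disjoint. With $B_i=B_i(\cU)\cup B_i(\cD)$, Lemma~\ref{lem:telescope} gives
\begin{equation}\label{eq:budget}
\sum_{i=1}^n|B_i|\le|\cU|+|\cD|\le2^n-|\cC|.
\end{equation}

Start with the $|\cC|$ runs $(X,X)$ of length $0$. At step $i=1,\dots,n$, treat each remaining run, with last pair $(X,Y)$, as follows.
\begin{enumerate}[label=(\alph*)]
\item If $Y+i\in\cC$, append $(X,Y+i)$.
\item If $Y+i\notin\cC$ and $X+i\in\cC$, append $(X+i,Y)$.
\item If $Y+i\notin\cC$ and $X+i\notin\cC$, discard the run.
\end{enumerate}

\begin{lemma}\label{lem:separated}
After every step the remaining runs are separated.
\end{lemma}

\begin{proof}
This holds initially. Suppose that it first fails at step $i$, for two runs whose previous pairs were $(X,Y)$ and $(X',Y')$, where $X\ne X'$. Each of rules (a) and (b) acts injectively on first entries, so we may assume that the first run used (a) and the second used (b). Then $X=X'+i$. Since $X\sd Y=X'\sd Y'$, also $Y=Y'+i$. Rule (b) requires $Y'+i\notin\cC$, whereas $Y\in\cC$.
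\end{proof}

\begin{lemma}\label{lem:discard}
At most $\sum_i|B_i|-e_\pi(\cT)$ runs are discarded.
\end{lemma}

\begin{proof}
Call $X$ \emph{blocked at step $i$} if $X$ and $Y=X\sd[i-1]$ lie in $\cC$ while $X+i$ and $Y+i$ do not. The sets $X$ and $Y$ agree on $i$. If neither contains $i$, then $X+i,Y+i\in\cU$. If both do, then $X+i,Y+i\in\cD$. So every set blocked at step $i$ belongs to $B_i$. By Lemma~\ref{lem:separated}, the runs discarded at step $i$ have distinct blocked sets as the first entries of their last pairs.

Now let $1\le r\le n-1$, and suppose that $A$ and $A\sd[r]$ both belong to $\cT$. As they are isolated, $A$ is blocked at step $r+1$. But no run of length $r$ has $X_r=A$, because such a run would join $A$ to the different set $A\sd[r]$ by a path in $\cC$. So at least $e_\pi(\cT)$ pairs $(i,X)$ with $X\in B_i$ correspond to no discarded run.
\end{proof}

By Lemma~\ref{lem:discard} and \eqref{eq:budget}, at least $|\cC|-(2^n-|\cC|)+e_\pi(\cT)$ runs remain after step $n$. They are separated by Lemma~\ref{lem:separated}. This proves Theorem~\ref{thm:runs}.

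\subsection{Proof of Theorem~\ref{thm:geodesic}}

\begin{proof}[Proof of Theorem~\ref{thm:geodesic}]
Apply Theorem~\ref{thm:runs} with $\cT=\varnothing$. Each run gives a geodesic in $\cC$ from $X_n$ to $\ol{X_n}$. The sets $X_n$ are distinct, so each complementary pair arises from at most two runs.
\end{proof}

\section{Distances in the Comparability Graph}\label{sec:dist}

We first remove the convexity assumption. Let $\conv(\cG)$ be the family of all $X$ such that $A\subseteq X\subseteq B$ for some $A,B\in\cG$. It is convex and contains $\cG$.

\begin{lemma}\label{lem:hull}
Let $\cC=\conv(\cG)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $A,B\in\cG$ we have $\dist_\cG(A,B)=\dist_\cC(A,B)$.
\item Every isolated member of $\cG$ is isolated in $\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Clearly $\dist_\cC(A,B)\le\dist_\cG(A,B)$. Consider a shortest path from $A$ to $B$ in the comparability graph of $\cC$. By minimality, each interior set contains both its neighbours or is contained in both. Replace a set of the first kind by a member of $\cG$ containing it, and a set of the second kind by a member of $\cG$ contained in it. All inclusions along the path are preserved, which gives the reverse inequality.

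(ii) If $A$ is properly contained in a member of $\cC$, then it is properly contained in a member of $\cG$. The same holds with the inclusions reversed.
\end{proof}

\begin{corollary}\label{cor:general}
Let $\cT$ be a set of isolated members of $\cG\subseteq2^{[n]}$, and let $\pi$ be any permutation. Then $\conv(\cG)$ contains a separated collection of at least $2|\cG|-2^n+e_\pi(\cT)$ $\pi$-runs of length $n$ with $X_n,Y_n\in\cG$. Each of them satisfies $Y_n=\ol{X_n}$ and $\dist_\cG(X_n,Y_n)\le n$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:hull}(ii), Theorem~\ref{thm:runs} applies to $\cC=\conv(\cG)$ and $\cT$. By separation, at most $|\cC\setminus\cG|$ runs have $X_n\notin\cG$, and at most as many have $Y_n\notin\cG$. Delete these runs. The distance bound follows from Lemma~\ref{lem:hull}(i).
\end{proof}

In particular, we have recovered Theorem~\ref{thm:hilton}.

\subsection{Shortening the runs}

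Fix a convex family $\cC$. For $K\subseteq[n]$, call $X\in\cC$ \emph{$K$-thin} if neither $X\cup K$ nor $X\setminus K$ belongs to $\cC$, and let $\theta(K)$ be the number of $K$-thin sets. No set is $K$-thin when $|K|=1$.

Suppose that $X,X'\in\cC$ and $X\sd X'\subseteq K$. Then $X\cup K$ contains both sets and $X\setminus K$ is contained in both. Hence
\begin{equation}\label{eq:shortcut}
\dist_\cC(X,X')\le2\qquad\text{unless $X$ is $K$-thin.}
\end{equation}

We use \eqref{eq:shortcut} at all scales. Let $\mathcal I$ be the binary tree of intervals with root $[n]$ in which each interval of size $k\ge2$ is split into two intervals of sizes $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$.

\begin{lemma}\label{lem:thin}
For a uniformly random permutation $\pi$,
\[
\mathbb E\sum_{I\in\mathcal I}\theta(\pi(I))\le2nW_n.
\]
\end{lemma}

\begin{proof}
Let $Z_0\subset\dots\subset Z_n$ be a uniformly random maximal chain, and let $\ell$ be the number of its members in $\cC$. By convexity these members are consecutive.

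Choose a $k$-set $K$ and a set $X\subseteq[n]$ uniformly and independently. Put $j=|X|$ and $a=|X\cap K|$. Given $(j,a)$, the triple $(X\setminus K,X,X\cup K)$ is uniform among the nested triples of sizes $j-a$, $j$ and $j-a+k$. We may therefore realize it as $(Z_{j-a},Z_j,Z_{j-a+k})$, with the chain independent of $(j,a)$. If $X$ is $K$-thin, then $\ell<k$ and $j$ is one of the $\ell$ levels at which the chain meets $\cC$. Each value of $j$ has probability at most $W_n/2^n$. Thus
\[
\mathbb E\,\theta(K)\le W_n\,\mathbb E\bigl[\ell\,\mathbf 1_{\{\ell<k\}}\bigr].
\]
Since $\pi(I)$ is a uniformly random set of size $|I|$, it follows that
\[
\mathbb E\sum_{I\in\mathcal I}\theta(\pi(I))\le W_n\,\mathbb E\bigl[\ell\cdot|\{I\in\mathcal I:|I|>\ell\}|\bigr].
\]
For $1\le\ell<n$, the intervals of size greater than $\ell$ are the internal nodes of a full binary subtree. Its leaves are disjoint intervals of size at least $\lfloor(\ell+1)/2\rfloor\ge\ell/2$. So it has at most $2n/\ell$ leaves, and fewer internal nodes. The quantity in square brackets is therefore always at most $2n$.
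\end{proof}

\subsection{Proof of Theorem~\ref{thm:distance}}

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
The bound $n$ is contained in Corollary~\ref{cor:general}. For the other bound put $\cC=\conv(\cG)$, and use Lemma~\ref{lem:thin} to choose $\pi$ with $\sum_I\theta(\pi(I))\le2nW_n$. Corollary~\ref{cor:general} gives at least $2m$ separated runs with $X_n,Y_n\in\cG$.

For such a run, let $\alpha$ be the number of intervals $I=\{a+1,\dots,b\}\in\mathcal I$ for which $X_a$ is $\pi(I)$-thin. Define $\beta$ in the same way with $Y_a$. By separation, a given $I$ contributes to $\alpha$ for at most $\theta(\pi(I))$ runs, and likewise to $\beta$. So the sum of $\alpha+\beta$ over all runs is at most $4nW_n$, and some run has
\[
\alpha+\beta\le\frac{2nW_n}{m}.
\]

Fix this run. Start from the root of $\mathcal I$, and keep replacing any current interval counted by $\alpha$ by its two children. Singletons are never counted, so we end with a partition of $[n]$ into at most $1+\alpha$ intervals that are not counted. For each such interval $I=\{a+1,\dots,b\}$ we have $X_a\sd X_b\subseteq\pi(I)$, so $\dist_\cC(X_a,X_b)\le2$ by \eqref{eq:shortcut}. Hence $\dist_\cC(X_0,X_n)\le2(1+\alpha)$, and similarly $\dist_\cC(Y_0,Y_n)\le2(1+\beta)$. Since $X_0=Y_0$, Lemma~\ref{lem:hull}(i) gives
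\[
\dist_\cG(X_n,\ol{X_n})\le4+2(\alpha+\beta)\le4+\frac{4nW_n}{m}.
\]
The last assertion follows from $m\ge\varepsilon2^n$ and $W_n\le2^n/\sqrt n$.
\end{proof}

\section{Results on Weak Incomparability}\label{sec:weak}

We first show that pairs of isolated sets force a loss in Hilton's bound.

\begin{proposition}\label{prop:isolated}
Suppose that $\cG\subseteq2^{[n]}$ has no complementary pair at distance at most $n$, and let $\cT$ be a set of isolated members of $\cG$. Then
\[
|\cG|\le2^{n-1}-\frac{(n+1)|\cT|^2}{2^{n+1}}+\frac{|\cT|+|\cT\cap\ol\cT|}{2}.
\]
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:general}, $2|\cG|\le2^n-e_\pi(\cT)$ for every $\pi$. Define
\[
E=\sum_{A,B\in\cT}\binom n{|A\sd B|}^{-1}.
\]
For random $\pi$, the set $\pi[r]$ is a uniformly random $r$-set. The terms of $E$ with $B=A$ or $B=\ol A$ are the only ones not counted by $e_\pi$, so
\[
\mathbb E\,e_\pi(\cT)=E-|\cT|-|\cT\cap\ol\cT|.
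\]
It remains to show that $E\ge(n+1)|\cT|^2/2^n$.

Put $\chi_S(A)=(-1)^{|S\cap A|}$. For $r=|A\sd B|$, the beta integral and expansion over the coordinates give
\begin{align*}
\binom nr^{-1}&=(n+1)\int_0^1p^r(1-p)^{n-r}\,dp\\
&=\frac{n+1}{2^n}\sum_{S\subseteq[n]}\chi_S(A)\chi_S(B)\int_0^1(1-2p)^{|S|}\,dp.
\end{align*}
The last integral is $1/(|S|+1)$ for even $|S|$ and $0$ for odd $|S|$. Therefore
\[
E=\frac{n+1}{2^n}\sum_{|S|\text{ even}}\frac1{|S|+1}\Bigl(\sum_{A\in\cT}\chi_S(A)\Bigr)^2,
\]
and the term $S=\varnothing$ gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let $\cA_1,\dots,\cA_t$ be uncomplemented and weakly incomparable, with union $\cG$. Let $\mu(X)$ be the number of families containing $X$, and put $\cT=\{X:\mu(X)\ge2\}$.

If $X\in\cA_i$ and $Y\in\cA_j$ are distinct and comparable, then $i=j$. It follows that the members of $\cT$ are isolated in $\cG$, as observed in \cite{PYZ}. It also follows that every component of $\cG$ lies in a single family, and so contains no complementary pair. Thus Proposition~\ref{prop:isolated} applies.

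We always have $\mu(X)+\mu(\ol X)\le t$. A complementary pair inside $\cT$ therefore contributes at most $t-2$ to $\sum_{X\in\cT}(\mu(X)-1)$, and any other member of $\cT$ contributes at most $t-1$. Consequently
\begin{align*}
\sum_{i=1}^t|\cA_i|&\le|\cG|+(t-1)|\cT|-\frac t2|\cT\cap\ol\cT|\\
&\le2^{n-1}+\Bigl(t-\frac12\Bigr)|\cT|-\frac{(n+1)|\cT|^2}{2^{n+1}}.
\end{align*}
Maximizing this quadratic in $|\cT|$ proves the theorem.
\end{proof}

\section{Simplicial Complexes with Few Faces}\label{sec:poly}

A geodesic and its complement record the sets cut out of a planar vector configuration by a rotating half-plane. We use this configuration as a Gale diagram \cite{Gale}. The duality argument is standard, and we include it for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:polytope}]
Put $n=d+4$, and regard the complex as a down-set $\cK\subseteq2^{[n]}$ with $\varnothing\in\cK$ and $|\cK|<2^{n-2}$. The family
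\[
\cC=2^{[n]}\setminus(\cK\cup\ol\cK)
\]
is convex, is closed under complementation, and has more than $2^{n-1}$ members. By Theorem~\ref{thm:geodesic} it contains a geodesic $Z_0,\dots,Z_n=\ol{Z_0}$. Relabel the ground set so that $Z_j=Z_{j-1}+j$.

Choose angles $0<\varphi_1<\dots<\varphi_n<180^\circ$, and put
\[
g_j=\epsilon_j(\sin\varphi_j,\,-\cos\varphi_j)\in\mathbb R^2,
\]
where $\epsilon_j=1$ if $j\in Z_0$ and $\epsilon_j=-1$ otherwise. Any two of these vectors are linearly independent. For $w=(\cos\varphi,\sin\varphi)$ we have $\langle w,g_j\rangle=\epsilon_j\sin(\varphi_j-\varphi)$. So whenever $w$ is orthogonal to no $g_j$, the set $\{j:\langle w,g_j\rangle>0\}$ is some $Z_i$ or $\ol{Z_i}$. In particular it is not in $\cK$.

We claim that for each $F\in\cK$ the vectors $g_j$, $j\notin F$, have a linear dependence with all coefficients positive. If not, Stiemke's theorem of the alternative gives $w\ne0$ with $\langle w,g_j\rangle\le0$ for all $j\notin F$. This $w$ is orthogonal to at most one $g_j$. After a small perturbation it is orthogonal to none, and all these inequalities are strict. Then $\{j:\langle w,g_j\rangle>0\}$ is a subset of $F$ and so belongs to $\cK$, a contradiction.

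By the case $F=\varnothing$, we may multiply the $g_j$ by positive numbers so that $\sum_jg_j=0$. The space
\[
L=\Bigl\{c\in\mathbb R^n:\sum_jc_jg_j=0\Bigr\}
\]
then has dimension $d+2$ and contains the all-ones vector. Extend that vector to a basis by $c^1,\dots,c^{d+1}$, and set $p_j=(c^1_j,\dots,c^{d+1}_j)\in\mathbb R^{d+1}$. Evaluation at $p_1,\dots,p_n$ is an isomorphism from the space of affine functions on $\mathbb R^{d+1}$ onto $L$.

A non-zero vector of $L$ has at least three non-zero entries, so every hyperplane contains at most $d+1$ of the points. The points are thus in general position, and their convex hull $P$ is a simplicial $(d+1)$-polytope. For $F\in\cK$, the claim gives an affine function that vanishes at $p_j$ for $j\in F$ and is positive at the other points. So $\{p_j:j\in F\}$ is the vertex set of a proper face of $P$, as required.

For sharpness, take the join of the graph $K_{3,3}$ with a simplex $\sigma$ on $d-2$ vertices. It has $d+4$ vertices and $16\cdot2^{d-2}=2^{d+2}$ faces. If it lay in the boundary of a simplicial $(d+1)$-polytope, the link of $\sigma$ would be a $2$-sphere containing $K_{3,3}$, which is impossible.
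\end{proof}

\section{Two Open Questions}\label{sec:open}

The bound $n$ in Theorem~\ref{thm:distance} is attained for $n\in\{1,3,5,7\}$ by the two middle levels. For large $n$ we know no example with distance of larger order than in Construction~\ref{con:band}.

\begin{problem}
Does every $\cG\subseteq2^{[n]}$ with $|\cG|>2^{n-1}$ contain a complementary pair at distance $O(\sqrt n)$?
\end{problem}

A geodesic together with its complement is an antipodal circle. This suggests a version of Hilton's bound for spheres of higher dimension.

\begin{conjecture}
Let $\lambda:2^{[n]}\to\{0,\pm1,\dots,\pm j\}$ satisfy $\lambda(\ol X)=-\lambda(X)$ for all $X$. Suppose that no comparable sets $X,Y$ have $\lambda(X)=-\lambda(Y)\ne0$. Then $|\lambda^{-1}(0)|\ge2^{n-j}$.
\end{conjecture}

The case $j=1$ follows from Hilton's theorem for two families. The case $j=n-2$ is Tucker's lemma for the barycentric subdivision of the boundary of a simplex.

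\end{document}
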